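\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CVC}{\textsc{Connected Vertex Cover}\xspace}
\newcommand{\CDS}{\textsc{Connected Dominating Set}\xspace}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\lab}{lab}

\title{Short proofs of the tight bounds for connectivity problems\\
parameterized by clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hegerfeld and Kratsch (ESA 2023) determined the complexity of two
connectivity problems on graphs given by a $k$-clique-expression. Monte-Carlo
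algorithms solve \CVC in time $6^kn^{\Oh(1)}$ and \CDS in time
$5^kn^{\Oh(1)}$, and a smaller base for either problem would give an
exponential speed-up for CNF satisfiability. Their proof uses a normal form
for clique-expressions and, for each problem, its own dynamic program, fast
convolution algorithm and reduction.

We give a short proof of all four bounds. Both algorithms are instances of one
recursion for counting homomorphisms, which needs neither a normal form nor a
convolution. Both lower bounds come from one reduction, assembled almost
entirely from copies of a single gadget, a vertex with a pendant leaf. The only
result used without proof is the isolation lemma.
\end{abstract}

\section{Introduction}

Many NP-hard graph problems can be solved in time
$\Oh^*(\alpha^k)$\footnote{We write $\Oh^*$ to suppress factors polynomial in
the input size.} when the graph comes with a decomposition of width $k$.
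Fine-grained parameterized complexity asks for the least possible base
$\alpha$. For problems with a connectivity constraint, the cut-and-count
technique of Cygan et al.~\cite{CutCount} led to the answer for treewidth. For
clique-width, which also covers dense graphs, Bergougnoux and
Kant\'e~\cite{BK19} found single-exponential algorithms, and Hegerfeld and
Kratsch~\cite{HK} obtained the first optimal bases. The purpose of this paper
is to simplify the proof of their result. Its first half is algorithmic.

\begin{thm}[\cite{HK}]\label{thm:algos}
Given a graph with polynomially bounded positive integer vertex costs and a
$k$-expression for it, one can solve
\begin{itemize}
\item \CVC in time $\Oh^*(6^k)$, and
\item \CDS in time $\Oh^*(5^k)$,
\end{itemize}
by randomized algorithms that reject every no-instance and accept every
yes-instance with probability at least $1/2$.
\end{thm}

The second half says that the bases are optimal. It is announced in~\cite{HK}
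under the Strong Exponential-Time Hypothesis (SETH), and proved there in the
following stronger form. The hypothesis CNF-SETH allows clauses of unbounded
length and is implied by SETH.

\begin{thm}[\cite{HK}]\label{thm:lbs}
Unless CNF-SETH fails, there is no $\eps>0$ for which
\begin{itemize}
\item \CVC can be solved in time $\Oh^*((6-\eps)^k)$, or
\item \CDS can be solved in time $\Oh^*((5-\eps)^k)$,
\end{itemize}
even if all costs are $1$ and a linear $k$-expression is given.
\end{thm}

We prove both theorems as stated, and each proof treats the two problems
together. Table~\ref{tab:compare} shows what becomes of the parts of the
original argument. Section~\ref{sec:overview} explains the changes and the
origins of the ideas that we use.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|p{5.9cm}|p{4.9cm}}
 & Hegerfeld and Kratsch~\cite{HK} & this paper\\ \hline
expression & made irredundant and nice, then augmented by dead nodes
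 & joins with an empty side are deleted\\
union nodes & trimmed subset convolution and lattice convolution
 & one multiplication per entry\\
domination & cancellation at every dead node & one count for the whole graph\\
path gadgets & central cliques, indicator pairs, four-cycles, subdivided edges
 & one kind of gadget and a small table\\
analysis & separate for the two problems & shared, up to two short case checks
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\paragraph{Further Related Work.}
Chekan and Kratsch~\cite{CK} carry the running times of
Theorem~\ref{thm:algos} over to multi-clique-width. Bojikian and Kratsch settle
further connectivity problems for clique-width, including \textsc{Steiner
Tree}~\cite{BKSteiner} and \textsc{Feedback Vertex Set}~\cite{BKFVS}.

Lower bounds for clique-width are often shortened by reducing from the
bounded-arity constraint satisfaction problem of Lampis~\cite{Lampis}, as
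in~\cite{BKFVS,Ganian}. That route gives hardness under SETH only. The
distinction has become important, because recent
manuscripts~\cite{Claude,OpenAI} report subexponential algorithms for formulas
of bounded clause length, which would refute SETH. Such algorithms do not by
themselves handle unbounded clauses; see Kundu et
al.~\cite[Section~1.3]{Kundu}. We make no use of these manuscripts, and we
reduce directly from unrestricted CNF formulas.

\section{Technical Overview}\label{sec:overview}

\subsection{Algorithmic Techniques}

\paragraph{Cancelling First.}
Cut-and-count~\cite{CutCount} gives each component of a candidate solution a
free binary choice. Inclusion-exclusion for domination~\cite{NRD} likewise
gives a free choice to each undominated vertex. The two ideas are combined
in~\cite{HK}, where the second cancellation is interleaved with the dynamic
program. We carry out both cancellations on the whole graph, as Kundu et
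al.~\cite{Kundu} do in a reduction to counting satisfying assignments. What
remains is to count weighted homomorphisms to a fixed graph $H$ with three or
four vertices. For shrubdepth, Bergougnoux et al.~\cite{Shrub} also approach
\textsc{Dominating Set} by counting homomorphisms.

\paragraph{Lists Instead of States.}
The tables in~\cite{HK} record which vertex states \emph{occur} in each label,
so a union requires a convolution. Our tables record which states are
\emph{permitted}, so a union is a pointwise product. Staying in such a
transformed domain is a known device~\cite{LN}. In particular, Curticapean et
al.~\cite{DenseWL} index homomorphism counts by one arbitrary subset of $V(H)$
per label and treat joins by M\"obius inversion.

\paragraph{Few Lists.}
To get the right bases, we treat a join by inclusion-exclusion over the maximal
bicliques of $H$. The only lists that this creates are intersections of
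neighborhoods in $H$. These are the \emph{signature sets} with which Ganian et
al.~\cite{Ganian} decide whether a homomorphism to a loopless graph exists.
Lemma~\ref{lem:count} is a weighted counting version of their algorithmic
theorem that permits loops. Our two target graphs have six and five signature
sets.

\subsection{Lower Bound Approach}

\paragraph{Rows and Columns.}
As in~\cite{HK}, the outer frame is that of Lokshtanov, Marx and
Saurabh~\cite{LMS}. Rows carry an encoded assignment, and columns test clauses.
The value of a row can only increase, so sufficiently many repetitions of the
clauses contain one in which nothing changes.

\paragraph{One Gadget.}
A vertex with a pendant leaf forces a connected solution to contain one of its
other neighbors. It therefore acts as a clause, in both problems. This gadget
is used for decoding in~\cite{CutCount,HK}. We keep the six and five boundary
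states discovered in~\cite{HK}, and show that the same gadget also produces
them: three copies decide whether a boundary vertex is absent, present but cut
off, or connected. We number the states so that, in both problems, the
condition on a join becomes one symmetric inequality.

\section{Preliminaries}

\paragraph{Graphs and Problems.}
Let $[n]=\{1,\dots,n\}$. We write $N(v)$ for the neighborhood of $v$, $N[X]$
for the closed neighborhood of a set $X$, and $\cc(G)$ for the number of
components of $G$. An instance of either problem consists of a simple graph
$G=(V,E)$, positive integer costs $c(v)\le |V|^{\Oh(1)}$, and a budget $b$. A
\emph{solution} is a set $X\subseteq V$ that induces a connected graph and is a
vertex cover or a dominating set, respectively. The question is whether some
solution has $c(X)=\sum_{v\in X}c(v)\le b$.

\paragraph{Clique-Expressions.}
A \emph{$k$-expression} builds a graph with vertex labels from $[k]$ by four
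operations: \emph{introduce} a labeled vertex; take the disjoint \emph{union}
of two graphs; \emph{relabel} $i$ to $j$; and \emph{join} two labels $i\ne j$,
that is, add all missing edges between them. The expression is \emph{linear} if
the second operand of every union is a single vertex. The clique-width
$\cw(G)$ is the least $k$ for which $G$ has a $k$-expression.

For a node $t$ of the syntax tree, $G_t$ is the graph built at $t$ and $\lab_t$
is its labeling. We put $V_t^\ell=\lab_t^{-1}(\ell)$ and
$L_t=\{\ell:V_t^\ell\neq\emptyset\}$.

\paragraph{Hypothesis and Isolation.}
The lower bounds assume the following conjecture, and the algorithms use the
subsequent lemma.

\begin{cnj}[CNF-SETH]
There is no $\delta>0$ such that the satisfiability of CNF formulas with $n$
variables and $m$ clauses can be decided in time $\Oh((2-\delta)^n m^{\Oh(1)})$.
\end{cnj}

\begin{lem}[Isolation lemma~\cite{MVV}]\label{lem:iso}
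Let $\mathcal F$ be a nonempty family of subsets of an $n$-element set $V$. If
$w\colon V\to[2n]$ is uniformly random, then with probability at least $1/2$
exactly one $X\in\mathcal F$ minimizes $w(X)=\sum_{v\in X}w(v)$.
\end{lem}

\section{Dynamic Programming Algorithms}

\subsection{Counting Homomorphisms}

Fix an undirected graph $H$ with vertex set $\Omega$ and at least one edge;
loops are allowed. A \emph{homomorphism} from $G=(V,E)$ to $H$ is a map
$\varphi\colon V\to\Omega$ that sends edges to edges. Given elements $x_{v,a}$
of a commutative ring, for $v\in V$ and $a\in\Omega$, we want to compute
\[
 Z=\sum_{\varphi}\ \prod_{v\in V}x_{v,\varphi(v)},
\]
where $\varphi$ ranges over the homomorphisms from $G$ to $H$.

For $\emptyset\ne P\subseteq\Omega$, let $\Gamma(P)=\bigcap_{a\in P}N_H(a)$.
The nonempty sets of this form are the \emph{signature sets} of
$H$~\cite{Ganian}. Let $\Sig$ be their family and $s(H)=|\Sig|$. Note that
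$\Sig\cup\{\emptyset\}$ is closed under intersection.

Take a $k$-expression for $G$ and delete every join in which one of the two
labels is empty. Let $t$ be a node, and let $f$ assign a \emph{list}
$f(\ell)\subseteq\Omega$ to every $\ell\in L_t$. Define
\[
 Z_t(f)=\sum_{\varphi}\ \prod_{v\in V(G_t)}x_{v,\varphi(v)},
\]
where $\varphi$ ranges over the homomorphisms from $G_t$ to $H$ with
$\varphi(v)\in f(\lab_t(v))$ for all $v$. If some list is empty, then
$Z_t(f)=0$. These values obey the following recurrences.

\paragraph{Introduce node.} If $t$ introduces $v$ with label $\ell$, then
$Z_t(f)=\sum_{a\in f(\ell)}x_{v,a}$.

\paragraph{Relabel node.} Let $t$ have child $t'$ and relabel $i$ to $j$. Let
$\pi\colon L_{t'}\to L_t$ send $i$ to $j$ and fix all other labels. Then
$\lab_t=\pi\circ\lab_{t'}$, and so $Z_t(f)=Z_{t'}(f\circ\pi)$.

\paragraph{Join node.} Let $t$ have child $t'$ and join $i$ and $j$. Consider a
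homomorphism $\varphi$ from $G_{t'}$ to $H$, and the nonempty sets
$P=\varphi(V_t^i)$ and $Q=\varphi(V_t^j)$. Then $\varphi$ is a homomorphism
from $G_t$ if and only if
\begin{equation}\label{eq:event}
 P\subseteq S\ \text{ and }\ Q\subseteq\Gamma(S)\qquad\text{for some }S\in\Sig.
\end{equation}
Indeed, \eqref{eq:event} makes all of $P$ adjacent to all of $Q$, and for the
converse we take $S=\Gamma(Q)$. Condition~\eqref{eq:event} is a union of $s(H)$
events, one for each $S$. Inclusion-exclusion gives
\[
 Z_t(f)=\sum_{\emptyset\ne I\subseteq\Sig}(-1)^{|I|+1}\,Z_{t'}(f_I),
\]
where $f_I$ agrees with $f$ except that
\[
 f_I(i)=f(i)\cap\bigcap_{S\in I}S,\qquad
 f_I(j)=f(j)\cap\bigcap_{S\in I}\Gamma(S).
\]

\paragraph{Union node.} If $t$ has children $t_1$ and $t_2$, then the two parts
are mapped independently, and so
$Z_t(f)=Z_{t_1}(f|_{L_{t_1}})\cdot Z_{t_2}(f|_{L_{t_2}})$.

\begin{lem}\label{lem:count}
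Given a $k$-expression for $G$, the sum $Z$ can be computed with
$\Oh^*(s(H)^k)$ ring operations and further steps.
\end{lem}

\begin{proof}
Call $\ell\in L_t$ \emph{live at $t$} if the vertices of $V_t^\ell$ take part
in a join strictly above $t$, whether or not that join adds new edges. This is
well defined, since vertices that share a label do so at all ancestors. Call
$f$ \emph{relevant at $t$} if $f(\ell)\in\Sig$ for all live labels and
$f(\ell)=\Omega$ for all other labels. Liveness does not depend on $f$, so at
most $s(H)^k$ functions are relevant at each node.

We claim that the recurrence for a relevant function refers only to functions
that are relevant or have an empty list. At a union or relabel node, each
vertex keeps both its list and the liveness of its label when we pass to a
child. At a join node the same is true outside the labels $i$ and $j$. These
two labels are live at the child, and $f_I(i),f_I(j)\in\Sig\cup\{\emptyset\}$
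because $I\neq\emptyset$.

Hence we can tabulate the relevant values bottom-up, with $\Oh(1)$ ring
operations for each. No label is live at the root, so the only relevant value
there is $Z$.
\end{proof}

\subsection{Connected Vertex Cover and Connected Dominating Set}

For \CVC, let $H$ have the vertices $0,L,R$ and the neighborhoods
\[
 N_H(0)=\{L,R\},\qquad N_H(L)=\{0,L\},\qquad N_H(R)=\{0,R\}.
\]
The signature sets are these three sets and the three singletons, so $s(H)=6$.

For \CDS, let $H$ have the vertices $A,F,L,R$ and the neighborhoods
\[
 N_H(A)=\{A,F,L,R\},\qquad N_H(a)=\{A,a\}\quad\text{for }a\in\{F,L,R\}.
\]
The signature sets are these four sets and $\{A\}$, so $s(H)=5$.

Both problems are trivial on edgeless graphs, so assume that $G$ has an edge.
For $X\subseteq V$, let $h(X)$ be the number of homomorphisms $\varphi$ from
$G$ to $H$ with $\varphi^{-1}(\{L,R\})=X$.

\begin{lem}\label{lem:mod4}
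For both problems, $h(X)\equiv2\pmod4$ if $X$ is a solution, and
$h(X)\equiv0\pmod4$ otherwise.
\end{lem}

\begin{proof}
The vertices $L$ and $R$ have loops and are not adjacent. So each component of
$G[X]$ goes entirely to $L$ or entirely to $R$, which gives $2^{\cc(G[X])}$
choices.

For \CVC, all other vertices go to $0$. This is possible exactly if $X$ is a
vertex cover. In that case $X\ne\emptyset$ and $h(X)=2^{\cc(G[X])}$, and the
claim follows.

For \CDS, the vertices of $N[X]\setminus X$ must go to $A$, and every vertex
outside $N[X]$ chooses freely between $A$ and $F$. Thus
$h(X)=2^{\cc(G[X])+|V\setminus N[X]|}$. The exponent is $1$ if $X$ is a
solution. Otherwise it is at least $2$; for $X=\emptyset$ this holds because
$|V|\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algos}]
Let $n=|V|$ and $K=2n^2+1$. Sample $w\colon V\to[2n]$ and set
$W(v)=Kc(v)+w(v)$. Since $w(X)<K$ for all $X$, we have $c(X)\le b$ if and only
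if $W(X)<K(b+1)$.

Apply Lemma~\ref{lem:count} in the ring $(\mathbb Z/4\mathbb Z)[z]$, with
$x_{v,a}=z^{W(v)}$ for $a\in\{L,R\}$ and $x_{v,a}=1$ otherwise. All polynomials
that occur have degree at most $W(V)=n^{\Oh(1)}$, so this takes time
$\Oh^*(6^k)$ or $\Oh^*(5^k)$, respectively. By Lemma~\ref{lem:mod4},
\[
 Z=\sum_{X\subseteq V}h(X)\,z^{W(X)}=2\sum_{X\text{ solution}}z^{W(X)}.
\]
Accept if $Z$ has a nonzero term of degree less than $K(b+1)$. This never
happens for a no-instance. For a yes-instance, apply Lemma~\ref{lem:iso} to the
solutions of minimum cost. With probability at least $1/2$, a single solution
$X$ minimizes $W$. Then $z^{W(X)}$ has coefficient $2$, and we accept.
\end{proof}

\section{Lower Bounds}

Let $B=6$ for \CVC and $B=5$ for \CDS. All costs are $1$. Our graphs are made
of the following parts.

\paragraph{Demands and Selectors.}
A \emph{demand on} a vertex set $S$ is a new \emph{demand vertex} whose
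neighbors are the vertices of $S$ and one new leaf. A set $X$ \emph{meets} the
demand if $X\cap S\ne\emptyset$. A \emph{selector} is a set of new vertices,
called \emph{choice vertices}, on which we place a demand. All demands will be
placed on sets of choice vertices.

\paragraph{Root-Connectivity.}
Certain choice vertices will be called \emph{pins}. The last step of the
construction is a demand on all choice vertices that are not pins. Its demand
vertex is the \emph{root} $r$. A vertex is \emph{root-connected} in $X$ if
$G[X]$ contains a path from it to $r$.

\subsection{Path Gadget}

We construct a \emph{link} from one selector of size $B$ to another. It will
compare the two selected vertices across a single join.

\paragraph{Pins.}
Let $(x_1,\dots,x_B)$ be an ordering of a selector, and let
$\omega\in\{\zero,\one_0,\one_1\}^B$. The three symbols stand for ``absent'',
``present but cut off'' and ``connected''. To attach a \emph{pin} $u$ with
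pattern $\omega$, create a selector $\{u,\bar u\}$ and place demands on
\[
 S_0=\{\bar u\}\cup\{x_\tau:\omega_\tau\ne\zero\}
 \qquad\text{and}\qquad
 S_1=\{u\}\cup\{x_\tau:\omega_\tau\ne\one_0\}.
\]
The vertex $\bar u$ is not a pin.

\paragraph{Ports.}
A \emph{port} at $(x_1,\dots,x_B)$ is a pair of vertices, as given in
Table~\ref{tab:ports}. For \CVC it consists of two pins. For \CDS it consists
of one pin and one \emph{sensor}. The sensor is a new vertex adjacent to $x_3$
and $x_5$, and it belongs to no selector.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
type $\tau$&1&2&3&4&5&6\\ \hline
first pin&$\zero$&$\one_0$&$\one_0$&$\one_1$&$\one_1$&$\one_1$\\
second pin&$\zero$&$\zero$&$\one_0$&$\zero$&$\one_0$&$\one_1$
\end{tabular}\qquad
\begin{tabular}{l|ccccc}
type $\tau$&1&2&3&4&5\\ \hline
pin&$\zero$&$\one_0$&$\zero$&$\one_1$&$\one_1$\\
sensor&$-$&$-$&$+$&$-$&$+$
\end{tabular}
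\caption{Pin patterns for \CVC (left) and \CDS (right). A plus sign means that
the sensor is adjacent to $x_\tau$. The columns correspond to the boundary
states of~\cite{HK}.}\label{tab:ports}
\end{table}

\paragraph{Links.}
A \emph{link} from a selector $\{v_1,\dots,v_B\}$ to a selector
$\{v'_1,\dots,v'_B\}$ consists of
\begin{itemize}
\item an \emph{outgoing} port at the reversed ordering $(v_B,\dots,v_1)$,
\item an \emph{incoming} port at $(v'_1,\dots,v'_B)$, and
\item the four \emph{join edges} between the two ports.
\end{itemize}

\paragraph{Behavior of Small Solutions.}
For the rest of this subsection, $G$ is any graph built from at least one
selector, from links, and from further demands on sets without pins, and
completed by the root. The budget $b$ is the number of demands plus the number
of selectors.

Call $X\subseteq V(G)$ \emph{canonical} if it consists of all demand vertices
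and exactly one vertex of each selector, and it meets every demand. Call a link
\emph{good} for $X$ if all its pins that lie in $X$ are root-connected and, in
addition, $X$ covers its join edges (for \CVC) or dominates its sensors (for
\CDS).

\begin{lem}\label{lem:canonical}
A set $X$ is a solution of size at most $b$ if and only if $X$ is canonical and
every link is good for $X$.
\end{lem}

\begin{proof}
Let $X$ be a solution with $|X|\le b$. For each demand, $X$ contains the demand
vertex or its leaf. There are at least two demands and $G[X]$ is connected, so
a path of $G[X]$ leaves each such pair. Hence $X$ contains every demand vertex
and meets every demand. In particular it contains a vertex of each selector.
This exhausts the budget, so $X$ is canonical. Every link is good because $X$
is a solution.

Conversely, let $X$ be canonical with all links good. Then $|X|=b$. The pins in
$X$ are root-connected, the other choice vertices are adjacent to $r$, and each
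demand vertex is adjacent to a choice vertex in $X$. So $G[X]$ is connected.
For \CVC, every edge is a join edge or contains a demand vertex. For \CDS,
every vertex is a sensor or is dominated by a demand vertex. Thus $X$ is a
solution.
\end{proof}

Suppose that $X$ contains exactly one vertex $x_\tau$ of $(x_1,\dots,x_B)$. We
then say that a port at this ordering has \emph{type} $\tau$, and that a pin of
this port with pattern $\omega$ has \emph{state} $\omega_\tau$.

\begin{lem}\label{lem:pin}
Let $X$ be canonical and let $u$ be a pin.
\begin{enumerate}
\item If $u$ has state $\zero$, then $u\notin X$.
\item If $u$ has state $\one_0$, then $u\in X$, and every path from $u$ to $r$
in $G[X]$ starts with a join edge.
\item If $u$ has state $\one_1$ and $u\in X$, then $u$ is root-connected.
\end{enumerate}
\end{lem}

\begin{proof}
In state $\zero$, the demand on $S_0$ can only be met by $\bar u$, so
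$u\notin X$. In state $\one_0$, the demand on $S_1$ can only be met by $u$.
Outside the opposite port, $u$ is adjacent just to the demand vertices of
$\{u,\bar u\}$ and $S_1$, and both have $u$ as their only neighbor in $X$. In
state $\one_1$, the demand vertex of $S_1$ is adjacent to $u$ and to the
selected vertex $x_\tau\in N(r)$.
\end{proof}

\paragraph{State Transitions.}
The next lemma is the only step that depends on the entries of
Table~\ref{tab:ports}.

\begin{lem}\label{lem:link}
Let $X$ be canonical. Consider a link from $\{v_1,\dots,v_B\}$ to
$\{v'_1,\dots,v'_B\}$, and let $v_a,v'_{a'}\in X$.
\begin{enumerate}
\item If the link is good, then $a\le a'$.
\item If $a=a'$ and $X$ contains all pins of state $\one_1$, then the link is
good.
\end{enumerate}
\end{lem}

\begin{proof}
The ports have types $B+1-a$ and $a'$. They play symmetric roles, so denote
their types by $\tau\le\tau'$. Then $\tau+\tau'=B+1+(a'-a)$. For the first part
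we must rule out good links with $\tau+\tau'\le B$, and for the second we must
examine $\tau+\tau'=B+1$.

Suppose that a good link has a pin $u$ of state $\one_0$. By
Lemma~\ref{lem:pin}, a path from $u$ to $r$ in $G[X]$ follows join edges for as
long as it visits pins of state $\one_0$. It cannot visit sensors or pins of
state $\zero$. Therefore
\begin{equation}\label{eq:escape}
\text{the port opposite to $u$ intersects $X$, and the link has a pin of state
$\one_1$.}
\end{equation}

\emph{Connected Vertex Cover.} Let the link be good and $\tau+\tau'\le6$. If
$\tau,\tau'\in\{1,2,4\}$, then both ports have a pin of state $\zero$, and the
edge between these pins is uncovered. The remaining pairs are $(1,3)$, $(1,5)$,
$(2,3)$ and $(3,3)$. In each of them, the port of type $\tau'$ has a pin of
state $\one_0$. The first two pairs violate the first half
of~\eqref{eq:escape}, and the last two violate its second half.

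For $(1,6)$, $(2,5)$ and $(3,4)$, one port lies in $X$ and covers the join
edges. For $(1,6)$, both pins in $X$ have state $\one_1$. For $(2,5)$ and
$(3,4)$, the three pins in $X$ form a path, and one of them has state $\one_1$.
So the link is good.

\emph{Connected Dominating Set.} Let the link be good and $\tau+\tau'\le5$. The
pairs $(1,2)$, $(2,2)$ and $(2,3)$ violate the second half
of~\eqref{eq:escape}. The remaining pairs are $(1,1)$, $(1,3)$ and $(1,4)$. In
each of them, a sensor marked $-$ lies opposite to a pin of state $\zero$, and
so it is not dominated.

For $(1,5)$, $(2,4)$ and $(3,3)$, each sensor is marked $+$ or lies opposite to
a pin in $X$. A pin of state $\one_0$ occurs only for $(2,4)$, where it is
adjacent to a pin of state $\one_1$. So the link is good.
\end{proof}

\subsection{Complete Construction}

\paragraph{Setup.}
Fix a constant $p\ge1$ and let $\beta=\lfloor p\log_2B\rfloor$. Let $\sigma$ be
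a CNF formula with $n\ge1$ variables and $m\ge1$ clauses. Split the variables
into $g=\lceil n/\beta\rceil$ groups of size at most $\beta$. As
$2^\beta\le B^p$, we can fix for each $i\in[g]$ a surjection $\kappa_i$ from
$[B]^p$ onto the truth assignments of group $i$. Such an assignment
\emph{satisfies} a clause if it makes one of its literals true.

There are $gp$ \emph{rows}, indexed by $(i,j)\in[g]\times[p]$. The
\emph{columns} form $Bgp$ consecutive \emph{rounds}, and each round has one
column for each of the $m$ clauses. Let $C_\ell$ be the clause of column
$\ell$. We build $G$ as follows.
\begin{enumerate}
\item For each row $(i,j)$ and column $\ell$, create a selector
$\{v^{i,j,\ell}_1,\dots,v^{i,j,\ell}_B\}$. Within each row, add a link from
every selector but the last to the next one.
\item For each group $i$ and column $\ell$, create a selector
$\{y^{i,\ell},\bar y^{i,\ell}\}$. For every $\mathbf h\in[B]^p$ such that
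$\kappa_i(\mathbf h)$ does not satisfy $C_\ell$, place a demand on
\[
 \{\bar y^{i,\ell}\}\cup\{v^{i,j,\ell}_a: j\in[p],\ a\in[B]\setminus\{h_j\}\}.
\]
\item For each column $\ell$, place a \emph{clause demand} on
$\{y^{i,\ell}:i\in[g]\}$.
\item Add the root.
\end{enumerate}
As before, $b$ is the number of demands plus the number of selectors.

\begin{lem}\label{lem:complete}
If $\sigma$ is satisfiable, then $G$ has a solution of size at most $b$.
\end{lem}

\begin{proof}
Choose $\mathbf h^1,\dots,\mathbf h^g\in[B]^p$ such that the assignments
$\kappa_i(\mathbf h^i)$ together satisfy $\sigma$. Let $X$ consist of all
demand vertices and the following choice vertices. In row $(i,j)$, select the
vertex with index $h^i_j$ in every column. For each pin $u$, select $\bar u$ if
its state is $\zero$, and $u$ otherwise. Select $y^{i,\ell}$ if
$\kappa_i(\mathbf h^i)$ satisfies $C_\ell$, and $\bar y^{i,\ell}$ otherwise.

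At a pin, the demand on $S_0$ is met by $\bar u$ in state $\zero$, and the
demand on $S_1$ is met by $u$ in state $\one_0$. In all other cases these
demands are met by the selected row vertex. A demand for $\mathbf h$ in step~2
is met by a row vertex if $\mathbf h\ne\mathbf h^i$, and by $\bar y^{i,\ell}$
otherwise. The clause demands are met because some group satisfies each clause.
So $X$ is canonical. All links are good by Lemma~\ref{lem:link}(2), and
Lemma~\ref{lem:canonical} applies.
\end{proof}

\begin{lem}\label{lem:sound}
If $G$ has a solution $X$ of size at most $b$, then $\sigma$ is satisfiable.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:canonical} and~\ref{lem:link}(1), $X$ is canonical and the
selected index never decreases along a row. So there are at most $(B-1)gp$
changes in all rows together, and in one of the $Bgp$ rounds every row is
constant. Let $h^i_j$ be the index selected in row $(i,j)$ during this round.

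Let $\ell$ be a column of this round. Its clause demand gives a group $i$ with
$y^{i,\ell}\in X$, and hence $\bar y^{i,\ell}\notin X$. If
$\kappa_i(\mathbf h^i)$ did not satisfy $C_\ell$, then step~2 would have placed
a demand for $\mathbf h^i$, and $X$ would not meet it. Thus the assignments
$\kappa_i(\mathbf h^i)$ together satisfy all clauses.
\end{proof}

\begin{lem}\label{lem:width}
For fixed $p$, the graph $G$ and a linear $(gp+\Oh(1))$-expression for it can
be computed in polynomial time.
\end{lem}

\begin{proof}
Let the \emph{block} $(i,\ell)$ consist of the $p$ row selectors of group $i$
in column $\ell$, all vertices created for their ports, and all vertices
created for $(i,\ell)$ in step~2. This includes the corresponding demand
vertices and leaves. A block has $\Oh(B^p)=\Oh(1)$ vertices, and there are
polynomially many blocks. An edge that leaves a block is a join edge, or ends
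in the root, or ends in the clause demand vertex of its column.

We use one label per row, one for the root, one for the current clause demand
vertex, one for finished vertices, and $\Oh(1)$ temporary labels. Begin with
the root and its leaf, and then go through the columns in order. In each
column, create the clause demand vertex and its leaf, add the blocks one by
one, and declare the clause demand vertex finished. The leaves just mentioned
are finished as soon as they are attached.

To add a block, introduce its vertices with distinct temporary labels. Use
joins to create its inner edges and its edges to the root and to the clause
demand vertex. After the first column, the label of each of its rows holds
exactly the outgoing port from the previous column. Join this label to both
vertices of the incoming port, and declare its vertices finished. Then give the
row label to the new outgoing port, if there is one. Finally, declare the rest
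of the block finished.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbs}]
Suppose that the problem can be solved in time $\Oh^*((B-\eps)^k)$ given a
linear $k$-expression, where without loss of generality $0<\eps<1$. Choose $p$
with $(B-\eps)^p\le B^p/2$. Since $B^p/2<2^\beta$, the number
$\gamma=(B-\eps)^{p/\beta}$ is less than $2$. By
Lemmas~\ref{lem:complete}--\ref{lem:width}, we can decide the satisfiability of
$\sigma$ in time
\[
 (B-\eps)^{p\lceil n/\beta\rceil+\Oh(1)}\,(n+m)^{\Oh(1)}
 =\gamma^n\,(n+m)^{\Oh(1)},
\]
which contradicts CNF-SETH.
\end{proof}

As $\cw(G)\le gp+\Oh(1)$, the same calculation excludes the running time
$\Oh^*((B-\eps)^{\cw(G)})$.

\section{Conclusion and Open Problems}

We have reproved the tight bounds of Hegerfeld and Kratsch for \CVC and \CDS.
In the algorithms, the bases $6$ and $5$ count the signature sets of two small
graphs. In the lower bounds, they count the columns of Table~\ref{tab:ports}.

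Counting signature sets does not give the optimal base for every connectivity
problem. For \textsc{Steiner Tree}, the natural target is a three-vertex path
with a loop at each vertex. It has four signature sets, whereas base $3$ is
achievable~\cite{BKSteiner}. It would be interesting to have an equally short
proof of that result. Our algorithms use randomness only for isolation, and we
do not know how to remove it without increasing the bases.

\end{document}
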